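\documentclass[11pt,a4paper]{article}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\operatorname{opt}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\mst}{\operatorname{mst}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\BCR}{\mathrm{BCR}}
\newcommand{\HYP}{\mathrm{HYP}}
\newcommand{\STP}{\mathrm{STP}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\CFR}{\mathrm{CFR}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\Eb}{E_{\leftrightarrow}}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}

\title{Constantly many Sherali--Adams rounds bring the integrality gap\\
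of the bidirected cut relaxation below 1.29}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{bidirected cut relaxation} ($\BCR$) is the standard compact
LP-relaxation of the \emph{Steiner Tree Problem in Graphs}. Its integrality gap
is only known to be at most $1.898$, and Vicari's simplex based instances show
that it can be weaker than the \emph{hypergraphic relaxation} ($\HYP$) by a
factor approaching $\frac65$.

We prove that constantly many rounds of lift-and-project remove this weakness.
For every $\varepsilon>0$ there is a level of the Sherali--Adams hierarchy,
applied to the flow formulation of $\BCR$ with its usual in-degree constraints,
whose value is at least $(1-\varepsilon)$ times that of $\HYP$ on every instance.
The level depends on neither the graph, the terminals nor the costs. Combined
with a recent rounding theorem of Li, Zeng, Zhang and Zhang, our proof also
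bounds the integrality gap of this level by $1.288+\varepsilon$. It suffices to
lift the flows of boundedly many commodities on a common edge, so the relaxation
remains linear in the number of edges.

We also show that the flow-balance constraints used in practice raise the value
of $\BCR$ by a factor of at most $\frac43$, and that, contrary to an earlier
claim, they do not make it exact for three terminals.

\medskip\noindent\textbf{Keywords:} Steiner Tree Problem $\cdot$ Bidirected Cut
Relaxation $\cdot$ Integrality Gap $\cdot$ Sherali--Adams Hierarchy
\end{abstract}

\section{Introduction}

An instance $(G,R,c)$ of the \emph{Steiner Tree Problem in Graphs} ($\STP$)
consists of a connected undirected graph $G=(V,E)$, \emph{terminals}
$R\subseteq V$ and costs $c:E\to\mathbb R_{\ge0}$. One looks for a cheapest tree
in $G$ that contains $R$. The vertices outside $R$ are the \emph{Steiner
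vertices}.

Two relaxations dominate the literature. The \emph{hypergraphic relaxation}
($\HYP$) has a variable for every full component. It underlies the
$(\ln(4)+\varepsilon)$-approximation of Byrka et al.\ \cite{BGRS13} and has
integrality gap at most $\ln(4)$, but it is NP-hard to solve \cite{GORZ12}. The
\emph{bidirected cut relaxation} ($\BCR$) \cite{Won84} has a flow formulation of
size $\mathcal O(|R|\cdot|E|)$ and is the basis of exact solvers \cite{KM98}. The
two agree on Steiner claw-free instances \cite{FKOS16}, but Vicari \cite{Vic20}
constructed instances on which their ratio approaches at least $\frac65$. Byrka,
Grandoni and Traub \cite{BGT24} proved that the integrality gap of $\BCR$ is below
$2$. Paschmanns and Traub \cite{PT26} lowered the bound to $1.898$ and bounded
the ratio between $\HYP$ and $\BCR$ by $\frac{12}7$.

Very recently Li, Zeng, Zhang and Zhang \cite{LZZZ26} obtained a
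$1.288$-approximation. They split an instance, depending on its costs, into
instances of bounded spread, and round a set partitioning LP for each of them.
Thus the guarantees for component based relaxations are far ahead of those for
$\BCR$.

There have been several attempts to strengthen $\BCR$ while keeping its flow
structure. Koch and Martin \cite{KM98} added \emph{flow-balance} or \emph{Steiner
vertex degree constraints}. The resulting relaxation $\BCR^+$ is exact on
Vicari's instances, but it still loses a factor $\frac87$ against $\HYP$
\cite{FKOS16,Vic20}. Polzin and Vahdati Daneshmand \cite{Pol03,Vah04} introduced
a hierarchy with variables for the \emph{common flow} of several terminals, and
Filipecki and Van Vyve \cite{FV20} gave a path based hierarchy that improves on
known gap instances. As far as we know, no fixed level of these hierarchies, or
of a generic lift-and-project hierarchy over $\BCR$, had a better worst case
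guarantee than $\BCR$ itself. The positive results for directed Steiner trees
\cite{Rot11,FKK14} use a number of rounds proportional to the number of layers of
the graph, and they give logarithmic factors.

\subsection{Our contributions}

We write $\opt_{\mathcal L}(I)$ for the optimum value of a problem $\mathcal L$
on an instance $I$, and
$\gap_{\mathcal L,\mathcal P}:=\sup_I\opt_{\mathcal P}(I)/\opt_{\mathcal L}(I)$,
where $I$ ranges over the instances of positive value. Let $\SA_N$ be level $N$
of the Sherali--Adams hierarchy over the flow formulation of $\BCR$ with
in-degree constraints (Section~\ref{sec:sa}). Let $\CFR_t$ be the \emph{common
flow relaxation} of Section~\ref{sec:cfr}. It has $\mathcal O_t(|R|^t\cdot|E|)$
variables and constraints, and $\CFR_1$ is $\BCR$. Neither feasible region
depends on the costs. Our main result is the following.

\begin{theorem}\label{thm:main}
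For every $\varepsilon>0$ there is a $t\in\mathbb N$ such that every Steiner tree
instance $I$ satisfies
\[
\opt_{\SA_{4t}}(I)\ \ge\ \opt_{\CFR_t}(I)\ \ge\
(1-\varepsilon)\cdot\max\Bigl\{\opt_{\HYP}(I),\ \frac{\opt_{\STP}(I)}{1.288}\Bigr\}.
\]
\end{theorem}

\begin{corollary}
We have $\gap_{\SA_N,\HYP}\to1$ as $N\to\infty$. There is an absolute constant
$N$ with $\gap_{\SA_N,\STP}<1.29$.
\end{corollary}

The number $1.288$ comes from the rounding theorem of \cite{LZZZ26}, stated below
as Theorem~\ref{thm:lzzz}. The comparison with $\HYP$ does not use that theorem,
and together with \cite{GORZ12} it already gives the bound $\ln(4)+\varepsilon$.

The proof constructs dual solutions. The Dreyfus--Wagner recursion \cite{DW71}
yields an exact dual solution, but it assigns to each vertex a function of all
terminals. We replace it by functions that depend, up to a common sum of local
terms, on boundedly many terminals at each vertex. The idea is to credit a vertex
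with a profitable small tree only if the profit survives the deletion of any few
terminals outside a small \emph{core}. Such robust trees can be chosen disjoint,
so their profits add up. By the sunflower lemma, only boundedly many cores matter
at a vertex.

We complement this with two facts about $\BCR^+$. Vicari \cite{Vic20} proved
$\gap_{\BCR,\BCR^+}\ge\frac65$ and asked for an upper bound below $2$. The bound
$\frac{12}7$ follows from \cite{PT26}.

\begin{theorem}\label{thm:plus}
We have $\gap_{\BCR,\BCR^+}\le\frac43$. Moreover, there is an instance $I$ with
three terminals and $\opt_{\BCR^+}(I)<\opt_{\STP}(I)$.
\end{theorem}

In particular, the gaps of the simplex based instances never exceed $\frac43$.
The second statement corrects \cite[Sec.~2.7.1]{Vic20}. Exactness for three
terminals does hold for $\CFR_2$ (Corollary~\ref{cor:exact}).

Section~\ref{sec:relax} introduces the relaxations and proves
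Theorem~\ref{thm:plus}. Section~\ref{sec:local} contains the dual construction
and applies it to instances of bounded spread. Section~\ref{sec:scales} reduces
general instances to these and proves Theorem~\ref{thm:main}.

\subsection{Preliminaries}

We fix a root $r\in R$ and put $U:=R\setminus\{r\}$. The set $\Eb$ contains both
orientations of each edge, each with the cost of that edge, and $\delta^+(v)$ and
$\delta^-(v)$ are its members leaving and entering $v$. The bracket $\iv{\cdot}$
is $1$ for a true statement and $0$ otherwise. We abbreviate $X\cup\{v\}$ by
$X+v$.

Let $d$ be the shortest path distance of $(G,c)$. For $H>0$, the
\emph{$H$-clusters} are the connected components of the graph on $R$ that joins
terminals at distance at most $H$. For a pseudometric $D$ on $V$, let $\st_D(X)$
be the minimum $D$-length of a tree whose vertex set lies in $V$ and contains $X$.

A \emph{set function} is a map $m:2^U\to\mathbb R$ with $m(\emptyset)=0$. It is
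\emph{subadditive} if $m(X\cup Y)\le m(X)+m(Y)$ for all disjoint $X,Y$. We do not
require it to be monotone or non-negative. It is \emph{supported on $B$} if
$m(X)=m(X\cap B)$ for all $X$, and it is a \emph{$t$-junta} if this holds for some
$B$ with $|B|\le t$. There is a unique expansion
$m(X)=\sum_{S\ne\emptyset}\hat m(S)\iv{S\subseteq X}$. If $m$ is supported on
$B$, only sets $S\subseteq B$ occur in it.

A \emph{sunflower} is a family of sets in which any two members have the same
intersection, called the \emph{kernel}.

\begin{theorem}[\cite{ER60}]\label{thm:sunflower}
Any family of more than $j!\,p^j$ distinct sets of size $j$ contains a sunflower
with $p+1$ members.
\end{theorem}

\section{Bidirected relaxations with subadditive vertex constraints}\label{sec:relax}

\subsection{Sherali--Adams Relaxation}\label{sec:sa}

The flow formulation of $\BCR$ \cite{Won84} minimizes
$c(f):=\sum_{e\in\Eb}c(e)f(e)$ subject to
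\begin{align*}
0\le g_s(e)&\le f(e) && e\in\Eb,\ s\in U,\\
g_s(\delta^+(v))-g_s(\delta^-(v))&=\iv{v=r}-\iv{v=s} && v\in V,\ s\in U.
\end{align*}
Let $P$ be the polytope obtained by adding the in-degree constraints
$f(\delta^-(v))\le\iv{v\ne r}$ for $v\in V$. They do not change the optimum value
\cite{GM93}, and they confine all variables to $[0,1]$.

A solution of $\SA_N$ \cite{SA90} is a linear functional $\Lambda$ on the
polynomials of degree at most $N+1$ in the variables of $P$, taken modulo $y^2=y$
for every variable $y$. It must satisfy $\Lambda(1)=1$, and
$\Lambda(\alpha Q)\ge0$ whenever $\alpha\ge0$ is a linear inequality valid for $P$
and $Q$ is a product of at most $N$ factors of the form $y$ or $1-y$. The
objective is to minimize $\Lambda(c(f))$.

\subsection{Common Flow Relaxation}\label{sec:cfr}

Only a small part of $\SA_N$ will be needed. Following the common flow idea of
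\cite{Pol03,Vah04}, we use a variable $z_e(S)$ for each $e\in\Eb$ and
$S\subseteq U$ with $1\le|S|\le t$. It indicates that the paths from $r$ to all
terminals of $S$ use $e$. For a sum $m$ of $t$-juntas put
$z_e[m]:=\sum_S\hat m(S)z_e(S)$. The relaxation $\CFR_t$ minimizes $c(f)$ over
$f\ge0$ and $z$ subject to
\begin{equation}\label{eq:edge}
z_e[m]\ \le\ f(e)\cdot\max_X m(X)
\end{equation}
for every $e\in\Eb$ and every $t$-junta $m$, and
\begin{equation}\label{eq:vertex}
\sum_{e\in\delta^+(v)}z_e[m]-\sum_{e\in\delta^-(v)}z_e[m]\ \ge\
\iv{v=r}\cdot m(U)-m(\{v\}\cap U)
\end{equation}
for every $v\in V$ and every subadditive $t$-junta $m$.

To see that this is a relaxation, direct a Steiner tree away from $r$ and let $f$
be its incidence vector. Let $S_e$ be the set of terminals reached through $e$,
and put $z_e(S):=\iv{S\subseteq S_e}$. Then $z_e[m]=m(S_e)$, and
\eqref{eq:vertex} is just subadditivity.

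Fix a support $B$. Then \eqref{eq:edge} says that the numbers
$z_e[\iv{X\cap B=S}]$ for $\emptyset\ne S\subseteq B$ are non-negative and sum to
at most $f(e)$. The subadditive functions supported on $B$ form a polyhedral
cone, and \eqref{eq:vertex} is needed only for its generators. So the LP has size
$\mathcal O_t(|R|^t\cdot|E|)$.

The functions $\pm\iv{s\in X}$ give flow conservation, so $\CFR_1$ is $\BCR$. The
function $\iv{X\cap B\ne\emptyset}$ gives the Steiner vertex degree constraint for
the subtree that serves $B$.

\begin{theorem}\label{thm:sa}
$\opt_{\SA_{4t}}(I)\ge\opt_{\CFR_t}(I)$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be a solution of $\SA_{4t}$. We show that the values $\Lambda(f(e))$
and $z_e(S):=\Lambda(\prod_{s\in S}g_s(e))$ are feasible for $\CFR_t$. Fix
$B\subseteq U$ with $|B|\le t$, and for $S\subseteq B$ put
\[
\chi(e,S):=\prod_{s\in S}g_s(e)\prod_{s\in B\setminus S}(1-g_s(e)).
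\]
For $m$ supported on $B$ we have $z_e[m]=\Lambda(m_e)$, where
$m_e:=\sum_Sm(S)\chi(e,S)$.

Call a polynomial a \emph{relation} if it is an affine function vanishing on $P$,
or a product $yy'$ of two literals (variables or their complements) with
$y+y'\le1$ on $P$. Then $\Lambda$ vanishes on the product of a relation with any
monomial $Q$ of degree at most $3t$. For the second kind, this follows from
$\Lambda((1-y-y')\cdot yQ)\ge0$ and $\Lambda(y'\cdot yQ)\ge0$. We write $\equiv$
for equality up to linear combinations of such products.

Since $g_s(e)(1-f(e))$ is a relation,
$f(e)-\sum_{S\ne\emptyset}\chi(e,S)\equiv f(e)\chi(e,\emptyset)$. The functional
$\Lambda$ is non-negative on this polynomial and on every $\chi(e,S)$. This proves
\eqref{eq:edge}.

For \eqref{eq:vertex}, fix $v$. If $v=r$, all variables on $\delta^-(r)$ are
relations, and we replace these edges by one formal entering edge on which every
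$g_s$ equals $1$. In all cases the following are relations or vanish:
\begin{itemize}
\item $g_s(e)g_{s'}(e')$ for distinct $e,e'\in\delta^-(v)$, and $g_s(e)g_s(e')$ for
distinct $e,e'\in\delta^+(v)$;
\item $g_s(\delta^+(v))-g_s(\delta^-(v))$ for $s\ne v$;
\item if $v\in U$, also $g_v(\delta^-(v))-1$ and $g_v(e)$ for $e\in\delta^+(v)$.
\end{itemize}
A \emph{configuration} $\omega$ consists of an edge $e_0\in\delta^-(v)$, a
non-empty set $S\subseteq B$ and a map $\kappa:S\setminus\{v\}\to\delta^+(v)$. It
assigns a value $y(\omega)\in\{0,1\}$ to each variable $y=g_s(e)$ with $s\in B$
and $e$ incident to $v$: the value is $1$ exactly if $s\in S$ and $e$ is $e_0$ or
$\kappa(s)$. Put
\[
Q_\omega:=\chi(e_0,S)\prod_{s\in S\setminus\{v\}}g_s(\kappa(s)).
\]
This is a product of at most $2t$ literals, so $\Lambda(Q_\omega)\ge0$. We claim
that each of these variables $y$ satisfies
\begin{equation}\label{eq:config}
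y\,Q_\omega\equiv y(\omega)\,Q_\omega
\qquad\text{and}\qquad
y\equiv\sum_\omega y(\omega)\,Q_\omega .
\end{equation}
Both statements are clear for $y=g_v(e)$ with $e\in\delta^+(v)$. Any other
variable $y=g_s(e)$ on a leaving edge satisfies
$y\equiv y\,g_s(\delta^+(v))\equiv y\,g_s(\delta^-(v))$. This gives the first
statement for leaving edges and $s\notin S$. Its other cases follow directly from
the product relations. Next, for $S\neq\emptyset$,
\[
\chi(e_0,S)\equiv\chi(e_0,S)\prod_{s\in S\setminus\{v\}}g_s(\delta^-(v))
\equiv\chi(e_0,S)\prod_{s\in S\setminus\{v\}}g_s(\delta^+(v))
=\sum_\kappa Q_{(e_0,S,\kappa)}.
\]
As $g_s(e_0)=\sum_{S\ni s}\chi(e_0,S)$, the second statement holds on entering
edges. On leaving edges it then follows from $y\equiv y\,g_s(\delta^-(v))$ and the
first statement.

These derivations multiply relations by polynomials of degree at most $2t+1$.
Applying \eqref{eq:config} one variable at a time, we get
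$F\equiv\sum_\omega F(\omega)Q_\omega$ for every polynomial $F$ in these variables
that has degree at most $t$ and no constant term. Take
\[
F:=\sum_{e\in\delta^+(v)}m_e-\sum_{e\in\delta^-(v)}m_e
+m(\{v\})\,g_v(\delta^-(v)),
\]
where the last term is present only if $v\in B$. If $m$ is subadditive, then
$F(\omega)\ge0$ for all $\omega$. Hence $\Lambda(F)\ge0$, which is
\eqref{eq:vertex}.
\end{proof}

\subsection{Potentials}

All our lower bounds for $\CFR_t$ come from the following form of weak duality.
For a pseudometric $D$ on $V$ put $D(f):=\sum_{(v,w)\in\Eb}D(v,w)f(v,w)$.

\begin{lemma}\label{lem:dual}
For each $v\in V$ let $\Phi_v$ be a sum of subadditive $t$-juntas. Suppose that
for each $(v,w)\in\Eb$ the difference $\Phi_v-\Phi_w$ is a $t$-junta with values
at most $D(v,w)$, and that $\Phi_s(\{s\})\le0$ for all $s\in U$. Then every
solution of $\CFR_t$ satisfies $D(f)\ge\Phi_r(U)$.
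\end{lemma}

\begin{proof}
By \eqref{eq:edge} and \eqref{eq:vertex},
\begin{align*}
D(f)\ge\sum_{e=(v,w)}z_e[\Phi_v-\Phi_w]
&=\sum_{v\in V}\Bigl(\sum_{e\in\delta^+(v)}z_e[\Phi_v]
-\sum_{e\in\delta^-(v)}z_e[\Phi_v]\Bigr)\\
&\ge\Phi_r(U)-\sum_{s\in U}\Phi_s(\{s\})\ \ge\ \Phi_r(U).\qedhere
\end{align*}
\end{proof}

The Dreyfus--Wagner functions $\Phi_v(X)=\st_d(X+v)$ give:

\begin{corollary}\label{cor:exact}
If $|R|\le t+1$, then $\opt_{\CFR_t}(I)=\opt_{\STP}(I)$.
\end{corollary}

\subsection{Steiner vertex degree constraints}

The relaxation $\BCR^+$ is the flow formulation of $\BCR$ together with
$f(\delta^+(v))\ge f(\delta^-(v))$ for all $v\notin R$. This subsection is not
needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:plus}]
Let $\mst_d(R)$ be the length of a minimum spanning tree of $(R,d)$. It is at
least $\opt_{\BCR^+}(I)$, so the bound $\frac43$ follows from
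\begin{equation}\label{eq:plus}
\opt_{\BCR^+}(I)+\tfrac12\mst_d(R)\ \le\ 2\cdot\opt_{\BCR}(I).
\end{equation}
Let $\lambda\ge0$ be optimal Lagrange multipliers of the degree constraints, with
$\lambda=0$ on $R$. Then $\opt_{\BCR^+}(I)$ is the optimum of $\BCR$ for the
directed costs $c(v,w)+\lambda(w)-\lambda(v)$. These are non-negative, because $f$
can be increased freely. So the costs $c'(v,w):=c(v,w)+\lambda(v)-\lambda(w)$ are
non-negative as well, and every solution $f$ of $\BCR$ satisfies
$\opt_{\BCR^+}(I)\le2c(f)-c'(f)$.

It remains to show $c'(f)\ge\frac12\mst_d(R)$, for which we shrink the usual moats
\cite{GW95}. For $\tau>0$ and a $2\tau$-cluster $C$ not containing $r$, let
$X_{C,\tau}:=\{v:d(v,C)+\lambda(v)<\tau\}$. For fixed $\tau$ these sets are
disjoint and avoid $r$, and $f$ has at least one unit entering each of them. Let
$s$ be a terminal nearest to $w$. If $(v,w)$ enters $X_{C,\tau}$, then $s\in C$ and
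\[
d(w,s)+\lambda(w)<\tau\le d(v,s)+\lambda(v)\le d(w,s)+\lambda(w)+c'(v,w).
\]
So this happens only for a set of values $\tau$ of measure at most $c'(v,w)$. The
integral over $\tau$ of the number of sets is $\frac12\mst_d(R)$. This proves
\eqref{eq:plus}.

For the second statement we add one vertex to Goemans' gadget (see \cite{Vic20}).
Take the cycle $r,v_1,s_1,v_3,s_2,v_2$ with edge costs $6$ and terminals
$r,s_1,s_2$. Join a vertex $v_4$ to $v_1,v_2,v_3$ at cost $3$. Join a vertex $w$ to
the three terminals at cost $8$ and to $v_4$ at cost $1$. The distances to the
terminals sum to $27$ at $v_4$ and to $24$ at every other vertex, so
$\opt_{\STP}=24$. Put $f=\frac13$ on the directed edges
\[
rv_1,\ rv_2,\ v_1s_1,\ v_2s_2,\ v_1v_4,\ v_2v_4,\ v_4v_3,\ v_3s_1,\ v_3s_2,\
rw,\ ws_1,\ ws_2,\ v_4w.
\]
They contain the edge-disjoint paths $rv_1s_1$, $rv_2v_4v_3s_1$ and $rws_1$, and
symmetrically for $s_2$. No Steiner vertex has more entering than leaving edges.
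So $f$ is feasible for $\BCR^+$, and it costs $\frac{70}3<24$.
\end{proof}

The edge $v_4w$ carries no commodity. The argument in \cite{Vic20} discards such
unused capacity, and this can violate a degree constraint.

\section{Local lower bounds yield potentials}\label{sec:local}

Throughout this section $\rho>1$ and $0<\eta<\frac18$ are fixed, $D$ is a
pseudometric on $V$ with values at most $\rho$, and $\st:=\st_D$.

\subsection{Robust profits}

\begin{definition}
Let $W\subseteq U$. A set function $M$ is \textbf{$\Delta$-local on $W$} if
$M=\sum_{B\in\mathcal B}m_B$, where $\mathcal B\subseteq2^W$, each $m_B$ is
subadditive and supported on $B$, and for each $s\in W$ the set
\[
N(s):=\{s\}\cup\bigcup\{B\in\mathcal B:s\in B\}
\]
has at most $\Delta$ elements. We write $N(X):=\bigcup_{s\in X}N(s)$.
\end{definition}

\begin{theorem}\label{thm:key}
For every $\Delta\in\mathbb N$ there is a $t=t(\rho,\eta,\Delta)$ with the
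following property. If $M$ is $\Delta$-local on $W$ and
\begin{equation}\label{eq:slack}
M(T)\le\st(T+r)-\eta|T|\qquad\text{for all }T\subseteq W,
\end{equation}
then every solution of $\CFR_t$ satisfies $D(f)\ge M(W)$.
\end{theorem}

The proof takes the rest of this subsection. On a first reading one may assume
that $M$ is additive and $N(s)=\{s\}$, so that $M(T)$ is a sum of prizes.

A \emph{pattern} is a pair $(T,A)$ with $T\subseteq A\subseteq W$. Its
\emph{profit} at $v$ is
\[
h_v(T,A):=M(A)-M(A\setminus T)-\st(T+v).
\]
By subadditivity and \eqref{eq:slack},
\begin{equation}\label{eq:small}
h_v(T,A)\le M(T)-\st(T+v)\le D(v,r)-\eta|T|.
\end{equation}
Put $q:=\lceil\rho/\eta\rceil\ge2$. Patterns with $|T|\ge q$ have no positive
profit.

\begin{definition}
A \textbf{core} is a triple $(k,C,\sigma)$ with $k\in\{0,\dots,2q\}$,
$\sigma\subseteq C\subseteq W$ and $|C|\le k\Delta$. A pattern $(T,A)$
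\textbf{fits} this core if
\[
|T|=k,\qquad A\cap C=\sigma,\qquad N(T)\cap N(C)\subseteq C.
\]
It \textbf{avoids} a set $Z$ if $N(T)\cap Z=\emptyset$. With
$b_k:=2\Delta^2(2q-k)$ and $\max\emptyset:=-\infty$, define
\begin{align*}
\val_v(k,C,\sigma)&:=\min_{\substack{Z\subseteq W\setminus C\\|Z|\le b_k}}\
\max\bigl\{h_v(T,A):(T,A)\text{ fits }(k,C,\sigma)\text{ and avoids }Z\bigr\},\\
\psi_v(S)&:=\max\bigl\{\val_v(k,C,S\cap C):k<q,\ C\subseteq W,\
|C|\le k\Delta\bigr\}\qquad(S\subseteq U).
\end{align*}
\end{definition}

Note that $T$ need not be a subset of $S$. Only the terminals in $C$ are compared
with $S$.

\begin{lemma}\label{lem:basic}
We have $\psi_v\ge0$, $\psi_r=0$ and $|\psi_v-\psi_w|\le D(v,w)$ for all
$v,w\in V$. Moreover, $\psi_s(\{s\})\ge M(\{s\})$ for $s\in U$.
\end{lemma}

\begin{proof}
The core $(0,\emptyset,\emptyset)$ has value $0$, and $h_r\le0$ by
\eqref{eq:small}. We have $|h_v-h_w|\le D(v,w)$, and the ranges of all minima and
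maxima are independent of $v$. For $s\in W$, the pattern $(\{s\},\{s\})$ fits the
core $(1,N(s),\{s\})$, avoids every admissible $Z$ and has profit $M(\{s\})$ at
$s$. For $s\notin W$ we have $M(\{s\})=0$.
\end{proof}

The next lemma shows that robust profits can be combined.

\begin{lemma}\label{lem:merge}
Let $S_1,S_2\subseteq U$ be disjoint, and let $(k_i,C_i,S_i\cap C_i)$ be a core
with $k_i<q$ for $i=1,2$. Put $k:=k_1+k_2$, $C:=C_1\cup C_2$, $S:=S_1\cup S_2$ and
$\gamma_B:=m_B(S_1)+m_B(S_2)-m_B(S)\ge0$. Then
\[
\val_v(k,C,S\cap C)\ \ge\ \sum_{i=1}^2\val_v(k_i,C_i,S_i\cap C_i)
-\sum_{B\in\mathcal B,\ B\subseteq C}\gamma_B .
\]
\end{lemma}

\begin{proof}
We may assume that both values on the right are finite. Let
$Z\subseteq W\setminus C$ with $|Z|\le b_k$. For $i=1$ and then $i=2$, choose a
most profitable pattern $(T_i,A_i)$ that fits the $i$-th core and avoids $Z_i$,
where
\[
Z_1:=Z\cup\bigl(N(C_2)\setminus C_1\bigr),\qquad
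Z_2:=Z\cup\bigl((N(C_1)\cup N(T_1))\setminus C_2\bigr).
\]
The set $Z_i$ is disjoint from $C_i$. Also $|Z_1|\le b_k+k_2\Delta^2\le b_{k_1}$
and $|Z_2|\le b_k+k_1\Delta^2+k_1\Delta\le b_{k_2}$. So these patterns exist, and
their profits are at least the values of their cores. By construction,
\begin{equation}\label{eq:sep}
N(T_i)\cap N(C)\subseteq C_i\quad(i=1,2)
\qquad\text{and}\qquad N(T_1)\cap N(T_2)\subseteq C .
\end{equation}
Hence the sets $F_i:=N(T_i)\setminus C$ are disjoint, and
$T_i\cap C\subseteq A_i\cap C_i\subseteq S_i$. In particular $T_1$ and $T_2$ are
disjoint. Put
\[
T:=T_1\cup T_2,\qquad A:=(S\cap C)\cup(A_1\cap F_1)\cup(A_2\cap F_2).
\]
Then $(T,A)$ is a pattern that fits $(k,C,S\cap C)$ and avoids $Z$. Moreover,
$\st(T+v)\le\st(T_1+v)+\st(T_2+v)$.

It remains to compare the terms of $M$. For $B\in\mathcal B$ let
$\partial:=m_B(A)-m_B(A\setminus T)$ and
$\partial_i:=m_B(A_i)-m_B(A_i\setminus T_i)$. If $B$ meets $T_i$, then
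$B\subseteq N(T_i)$. Otherwise $\partial_i=0$. There are three cases.
\begin{itemize}
\item If $B$ misses $T$, then $\partial=\partial_1=\partial_2=0$.
\item If $B$ meets $T_i$ and misses $C$, then $B\subseteq F_i$. So $B$ misses
$T_{3-i}$, and $A$ agrees with $A_i$ on $B$. Thus $\partial=\partial_1+\partial_2$.
\item If $B$ meets both $T$ and $C$, then $B\subseteq N(C)$. By \eqref{eq:sep},
$B\subseteq C_i$ whenever $B$ meets $T_i$. Therefore $B\subseteq C$, and
$\partial_i=m_B(S_i)-m_B(S_i\setminus T_i)$ for both $i$. On $B$, the set $A$
agrees with $S$, and $A\setminus T$ agrees with the disjoint union of
$S_1\setminus T_1$ and $S_2\setminus T_2$. Subadditivity gives
$\partial\ge\partial_1+\partial_2-\gamma_B$.
\end{itemize}
Summing over $B$ yields
$h_v(T,A)\ge h_v(T_1,A_1)+h_v(T_2,A_2)-\sum_{B\subseteq C}\gamma_B$. Since $Z$ was
arbitrary, the lemma follows.
\end{proof}

Call a core $(k,C,\sigma)$ with $k<q$ \emph{minimal at $v$} if
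$\val_v(k,C',\sigma\cap C')<\val_v(k,C,\sigma)$ for all $C'\subsetneq C$. The
maximum defining $\psi_v(S)$ is always attained by a minimal core. Hence
$\psi_v(S)$ depends only on $S\cap K_v$, where $K_v$ is the union of the sets $C$
of all cores that are minimal at $v$.

\begin{lemma}\label{lem:junta}
$|K_v|\le\nu:=q^3\Delta^2(10q^2\Delta^3)^{q\Delta}$.
\end{lemma}

\begin{proof}
Fix $k<q$ and $1\le j\le k\Delta$. Encode each minimal core $(k,C,\sigma)$ with
$|C|=j$ by the set $\{(s,\iv{s\in\sigma}):s\in C\}$. Put $\beta:=5q\Delta^2$, and
suppose that $2\beta+1$ of these sets form a sunflower. Its kernel encodes a core
$(k,C',\sigma')$, which is a proper restriction of every member. Let $\mu$ be the
smallest value at $v$ of a member.

Let $Z\subseteq W\setminus C'$ with $|Z|\le b_k$. The set
$Y:=Z\cup(N(C')\setminus C')$ has at most $\beta$ elements. Each of them lies
outside $C'$, so it occurs in at most two members, once with each second
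coordinate. Thus some member $(k,C,\sigma)$ has $C\cap Y=\emptyset$. There is a
pattern $(T,A)$ of profit at least $\mu$ that fits this member and avoids $Z$. It
also fits $(k,C',\sigma')$, because $A\cap C'=\sigma'$ and
\[
N(T)\cap N(C')\subseteq C\cap N(C')=C'.
\]
Therefore $\val_v(k,C',\sigma')\ge\mu$. This contradicts the minimality of a member
of value $\mu$.

By Theorem~\ref{thm:sunflower}, there are at most
$j!\,(2\beta)^j\le(10q^2\Delta^3)^{q\Delta}$ minimal cores for each of the at most
$q^2\Delta$ pairs $(k,j)$. Each contains at most $q\Delta$ terminals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $t:=2\nu\ge\Delta$. For disjoint $S_1,S_2$, apply Lemma~\ref{lem:merge} to
minimal cores attaining $\psi_v(S_1)$ and $\psi_v(S_2)$. The value of the combined
core is at most $\psi_v(S_1\cup S_2)$. For $k<q$ this holds by definition, and for
$k\ge q$ the value is at most $0$ by \eqref{eq:small}. So
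\[
\psi_v(S_1\cup S_2)\ \ge\ \psi_v(S_1)+\psi_v(S_2)
-\sum_{B\in\mathcal B,\ B\subseteq K_v}\gamma_B .
\]
Taking $S_1=S_2=\emptyset$ and using $\psi_v\ge0$ shows $\psi_v(\emptyset)=0$. The
inequality then says that $\sum_{B\subseteq K_v}m_B-\psi_v$ is a subadditive set
function, and it is supported on $K_v$. Consequently
\[
\Phi_v:=M-\psi_v
\]
is a sum of subadditive $t$-juntas. The difference $\Phi_v-\Phi_w=\psi_w-\psi_v$ is
supported on $K_v\cup K_w$. By Lemma~\ref{lem:basic}, the remaining hypotheses of
Lemma~\ref{lem:dual} hold, and $\Phi_r(U)=M(W)$.
\end{proof}

\subsection{Partition Relaxation}

Put $\ell:=\lceil3\rho/\eta\rceil$ and $L:=2\ell-2$. For $W\subseteq U$ consider
the following LP, with a variable $x_J\ge0$ for every $J\subseteq W$ with
$1\le|J|\le L$:
\[
\min\ \sum_J\st(J+r)\,x_J\qquad\text{s.t.}\qquad\sum_Jm(J)\,x_J\ge m(W).
\]
The constraint is imposed for every subadditive $L$-junta $m$ supported on $W$.
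We denote the optimum value by $\PR(D,W)$. The functions $\pm\iv{s\in X}$ and
$\iv{X\cap B\ne\emptyset}+\iv{B\subseteq X}$ are subadditive, so the constraints
include
\begin{equation}\label{eq:lzzz}
\sum_{J\ni s}x_J=1\quad(s\in W),\qquad
\sum_{J\cap B\ne\emptyset}x_J+\sum_{J\supseteq B}x_J\ge2
\quad(B\subseteq W,\ 1\le|B|\le L).
\end{equation}
These are the constraints of the LP of Li, Zeng, Zhang and Zhang.

\begin{theorem}[{\cite[Sec.~1.1, Sec.~4 and App.~A]{LZZZ26}}]\label{thm:lzzz}
Consider a finite metric space with terminal set $W+r$, in which the longest edge
of a minimum spanning tree of the terminals is at most $\rho$ times as long as the
shortest. Let $\ell\ge3\rho$ be an integer and $L=2\ell-2$. Then $\st(W+r)$ is at
most $1.288$ times the minimum of $\sum_J\st(J+r)x_J$ over all $x\ge0$ satisfying
\eqref{eq:lzzz}.
\end{theorem}

In \cite{LZZZ26} all distances are first capped at the longest spanning tree edge.
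This preserves $\st(W+r)$ by their Lemma~2.3, and it can only lower the LP value.

\begin{theorem}\label{thm:spread}
There is a $t=t(\rho,\eta)$ such that the following holds. If distinct elements of
$W+r$ have $D$-distance at least $1$, then every solution of $\CFR_t$ satisfies
$D(f)\ge(1-8\eta)\cdot\PR(D,W)$.
\end{theorem}

\begin{proof}
Let $n:=|W|$. Doubling a tree shows $\st(J+r)\ge|J|/2$, so $\PR(D,W)\ge n/2$. By LP
duality there is a function $M_0=\sum_Bm_B$, with $m_B$ subadditive and supported
on a set $B\subseteq W$ of size at most $L$, such that
\[
M_0(W)=\PR(D,W)\qquad\text{and}\qquad M_0(J)\le\st(J+r)\quad\text{for }|J|\le L.
\]
We turn $M_0$ into a local function satisfying \eqref{eq:slack}.

Put $p(s):=M_0(\{s\})\le\rho$ and $\xi_B(X):=\sum_{s\in X}m_B(\{s\})-m_B(X)$. Then
$M_0(X)=p(X)-\sum_B\xi_B(X)$. Each $\xi_B$ is superadditive and vanishes on
singletons, so its values lie between $0$ and $y_B:=\xi_B(B)$. Moreover,
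$\sum_By_B=p(W)-M_0(W)\le\rho n$.

Call two distinct terminals $s,s'\in W$ \emph{adjacent} if
$\sum_{B\supseteq\{s,s'\}}y_B>\eta/L^2$. The degrees in this graph sum to at most
$L^4\rho n/\eta$. Let $W'$ consist of the terminals of degree at most
$\Delta_0:=\lceil L^4\rho^2/\eta^2\rceil$. Then $|W\setminus W'|\le\eta n/\rho$, and
subadditivity gives $M_0(W')\ge M_0(W)-\eta n$. Let $\mathcal Q_B$ be the set of
connected components of the graph induced on $B\cap W'$, and define
\[
M_1(X):=p(X\cap W')-\sum_B\sum_{Q\in\mathcal Q_B}\xi_B(X\cap Q).
\]
Every $Q$ is a connected set of at most $L$ vertices of degree at most $\Delta_0$.
So $M_1$ is $\Delta$-local on $W'$ with $\Delta:=(\Delta_0+1)^L$. By
superadditivity, $M_1\ge M_0$ on subsets of $W'$.

Let $J\subseteq W'$ with $|J|\le L$. A set $B$ contributes at most $y_B$ to
$M_1(J)-M_0(J)$, and it contributes only if $J\cap B$ contains two non-adjacent
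terminals. There are fewer than $L^2$ such pairs in $J$, so
\begin{equation}\label{eq:groups}
M_1(J)\le\st(J+r)+\eta .
\end{equation}

Now let $T\subseteq W'$ be arbitrary, and take a shortest tree containing $T+r$,
rooted at $r$. We split it in the standard way (cf.\ \cite[Lemma~4.1]{LZZZ26}),
working upwards from the leaves. Each child of a vertex $v$ passes up a subtree
with fewer than $\ell$ unassigned elements of $T$, and $v$ itself forms one more
such piece if $v\in T$. Unite these pieces one at a time. Whenever the union holds
at least $\ell$ elements, set it aside as a group and start a new union. Pass the
remainder upwards. This partitions $T$ into groups of size at most $L$ that lie in
edge-disjoint subtrees, and at most $|T|/\ell$ of these subtrees miss $r$. Each of
those can be joined to $r$ at cost at most $\rho$. By subadditivity and
\eqref{eq:groups},
\[
M_1(T)\le\st(T+r)+\rho|T|/\ell+\eta|T|\le\st(T+r)+2\eta|T|.
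\]
Hence $M(X):=M_1(X)-3\eta|X\cap W'|$ is $\Delta$-local on $W'$ and satisfies
\eqref{eq:slack}. Theorem~\ref{thm:key} gives
\[
D(f)\ge M(W')\ge\PR(D,W)-4\eta n\ge(1-8\eta)\cdot\PR(D,W).\qedhere
\]
\end{proof}

\section{Decomposition of an instance into scales}\label{sec:scales}

Cutting trees at periodically spaced levels goes back to Borchers and Du
\cite{BD97}, and \cite[Sec.~3]{LZZZ26} uses clusters at geometrically spaced
thresholds to decompose an optimum tree. We need a version that holds edge by
edge, so that it applies to fractional solutions.

All optimum values in Theorem~\ref{thm:main} are continuous in $c$, so we assume
$c>0$. We order the terminals linearly, starting with $r$. We regard each edge
$e$ as a segment of length $c(e)$, extend $d$ to the resulting space $\Gamma$, and
call $\pi(x):=d(x,R)$ the \emph{height} of $x\in\Gamma$.

\subsection{The instance at one scale}

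\begin{definition}
Let $H>0$. The set $W_H$ consists of the first terminals of the $H$-clusters that
do not contain $r$. For $x,y\in\Gamma$, let $d_H(x,y)$ be the minimum of $\rho H$
and the distance from $x$ to $y$ after every $H$-cluster has been contracted to a
point. Define
\[
\varphi_H(x):=\begin{cases}
\text{a terminal nearest to }x&\text{if }\pi(x)\le H/2,\\
x&\text{if }H/2<\pi(x)\le\rho H/2,\\
r&\text{if }\pi(x)>\rho H/2,
\end{cases}
\]
and $D_H(v,w):=d_H(\varphi_H(v),\varphi_H(w))$ for $v,w\in V$. Finally, put
$\PR_H:=\PR(d_H,W_H)$.
\end{definition}

Both $d_H$ and $D_H$ are pseudometrics on $V$ with values at most $\rho H$. In both,
distinct elements of $W_H+r$ have distance more than $H$. The map $\varphi_H$ sends
$V$ into $V$ and fixes the terminals, so $\st_{D_H}(K)\ge\st_{d_H}(K)$ for
$K\subseteq R$. Theorem~\ref{thm:spread}, applied to $D_H/H$, shows that for
$t=t(\rho,\eta)$ every solution of $\CFR_t$ satisfies
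\begin{equation}\label{eq:band}
D_H(f)\ \ge\ (1-8\eta)\cdot\PR_H\qquad\text{for all }H>0 .
\end{equation}

For $\theta\in[0,1)$ let
$\mathcal H_\theta:=\{\rho^{\,j+\theta}:j\in\mathbb Z\}$.

\begin{lemma}\label{lem:length}
For every $f:\Eb\to\mathbb R_{\ge0}$ there is a $\theta$ with
$\sum_{H\in\mathcal H_\theta}D_H(f)\le\bigl(1+\frac3{\ln\rho}\bigr)\cdot c(f)$.
\end{lemma}

\begin{proof}
Fix an edge $e=\{v,w\}$. Along $e$, the height is concave and piecewise linear with
slopes $\pm1$. Let $n(h)\le2$ be the number of points of $e$ at height $h$. Then
$\int_0^\infty n(h)\,dh=c(e)$.

Follow $\varphi_H$ along $e$. The closed $H/2$-neighbourhoods of different
$H$-clusters are disjoint, so on an interval with $\pi\le H/2$ the image stays in
one cluster. On an interval with $\pi>\rho H/2$ it is constant. Measured in $d_H$,
it jumps by at most $H/2$ at height $H/2$, and by at most $\rho H$ at height
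$\rho H/2$. Thus $D_H(v,w)$ is at most the length of the part of $e$ with
$H/2<\pi\le\rho H/2$, plus $\frac H2n(\frac H2)+\rho H\,n(\frac{\rho H}2)$. Summing
over the scales gives
\[
\sum_{H\in\mathcal H_\theta}D_H(v,w)\ \le\
c(e)+3\sum_{H\in\mathcal H_\theta}\tfrac H2\,n\bigl(\tfrac H2\bigr).
\]
For uniformly random $\theta$, the last sum has expectation
$\int_0^\infty h\,n(h)\frac{dh}{h\ln\rho}=\frac{c(e)}{\ln\rho}$. Multiply by $f$, sum
over all directed edges, and choose a $\theta$ that is no worse than the average.
\end{proof}

\subsection{Comparison with Steiner trees and the Hypergraphic Relaxation}

Both comparisons use the following observation. Let $\emptyset\ne K\subseteq R$ and
take a shortest $d_H$-tree containing $K$. Delete its edges of length $\rho H$, say
$b$ of them, and replace the others by shortest paths in the contracted graph. We
obtain $F\subseteq E$ with
\begin{equation}\label{eq:normal}
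c(F)+b\cdot\rho H\le\st_{d_H}(K),
\end{equation}
such that $K$ meets at most $b+1$ components of $(V,F)$ once the $H$-clusters are
contracted.

\begin{lemma}\label{lem:stp}
$\opt_{\STP}(I)\le1.288\cdot\sum_{H\in\mathcal H_\theta}\PR_H$ for every $\theta$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:normal} to $K=W_H+r$. After the $H$-clusters are contracted, all
terminals lie in at most $b+1$ components. As long as two terminals at distance at
most $\rho H$ lie in different components, add a shortest path between them. This
happens at most $b$ times. The resulting edge set costs at most
$\st_{d_H}(W_H+r)$, and it connects every $\rho H$-cluster provided that the
$H$-clusters are already connected.

For small $H$ all clusters are singletons, and for large $H$ the only cluster is
$R$. So the union of these edge sets over $H\in\mathcal H_\theta$ connects $R$.
Finally, $\st_{d_H}(W_H+r)\le1.288\cdot\PR_H$ by Theorem~\ref{thm:lzzz}, applied
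after identifying points at distance zero.
\end{proof}

A \emph{full component} is a subtree $Y$ of $G$ with at least one edge whose set of
leaves is its set $R(Y)$ of terminals. Among the equivalent formulations of $\HYP$
\cite{PD03,CKP13} we use the subtour formulation. It minimizes
$\sum_Yc(E(Y))x_Y$ over $x\ge0$ subject to
\[
\sum_Y(|R(Y)|-1)\,x_Y=|R|-1,\qquad
\sum_Y(|R(Y)\cap S|-1)_+\,x_Y\le|S|-1\quad(\emptyset\ne S\subseteq R).
\]
The next lemma restates the known chain structure of its dual (compare
\cite{CKP13,PT26}). We include a proof for completeness.

\begin{lemma}\label{lem:chain}
There are partitions $\Pi_\tau$ of $R$, becoming coarser as $\tau\ge0$ grows, such
that the number $n_\tau(K)$ of classes of $\Pi_\tau$ that meet $K$ satisfies
\[
\int_0^\infty(n_\tau(R)-1)\,d\tau\ge\opt_{\HYP}(I),\qquad
\int_0^\infty(n_\tau(K)-1)\,d\tau\le\st_d(K)\quad(\emptyset\ne K\subseteq R).
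\]
\end{lemma}

\begin{proof}
A dual solution consists of $\lambda\in\mathbb R$ and weights $y_S\ge0$. Writing
\[
\Theta(K):=\lambda(|K|-1)-\sum_Sy_S(|K\cap S|-1)_+,
\]
its value is $\Theta(R)$ and its constraints are $\Theta(R(Y))\le c(E(Y))$. The
function $S\mapsto(|K\cap S|-1)_+$ is supermodular. So moving weight from two
intersecting sets to their union and intersection preserves feasibility and the
value. By standard uncrossing, some optimum solution has laminar support.

For $s\ne s'$ put $u(s,s'):=\lambda-\sum_{S\supseteq\{s,s'\}}y_S$. By laminarity,
``$s=s'$ or $u(s,s')\le\tau$'' is an equivalence relation. Let $\Pi_\tau$ be its set
of classes. Also by laminarity, $\Theta(K)$ is the minimum $u$-weight of a spanning
tree on $K$.

By Kruskal's algorithm, $\int_0^\infty(n_\tau(K)-1)\,d\tau$ is the minimum weight of
a spanning tree on $K$ under $\max\{u,0\}$. It is therefore at least $\Theta(K)$,
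which gives the first inequality. It also equals $\Theta(K')$, where $K'\subseteq K$
has one element from each class of $\Pi_0$ that meets $K$. If $K=R(Y)$, then either
$|K'|=1$ or $Y$ can be pruned to a full component on $K'$. In both cases the
integral is at most $c(E(Y))$. For general $K$, split a cheapest tree containing
$K$ into full components $Y_i$ and use
$n_\tau(K)-1\le\sum_i(n_\tau(R(Y_i))-1)$.
\end{proof}

\begin{lemma}\label{lem:hyp}
$\opt_{\HYP}(I)\le\sum_{H\in\mathcal H_\theta}\PR_H$ for every $\theta$.
\end{lemma}

\begin{proof}
Fix $H$. Lemma~\ref{lem:chain}, applied to pairs, shows that for $\tau>H$ every
class of $\Pi_\tau$ is a union of $H$-clusters. For $s\in W_H$ let
\[
p(s):=\int_H^{\rho H}\iv{s\text{ is the first terminal of its class in }\Pi_\tau}\,d\tau .
\]
Then $p(J)\le\int_H^{\rho H}(n_\tau(J+r)-1)\,d\tau$ for $J\subseteq W_H$, and
$p(W_H)=\int_H^{\rho H}(n_\tau(R)-1)\,d\tau$.

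Take $F$ and $b$ from \eqref{eq:normal} for $K=J+r$, and let $K_1,K_2,\dots$ be the
non-empty terminal sets of the components of $(V,F)$. For $\tau>H$, start from
$\Pi_\tau$ and merge, for each $i$ in turn, all classes that meet $K_i$. Step $i$
lowers the number of classes meeting $K$ by at most $n_\tau(K_i)-1$, and at the end
at most $b+1$ of them remain. So $n_\tau(K)-1\le b+\sum_i(n_\tau(K_i)-1)$.
Integrating and using Lemma~\ref{lem:chain} gives
\[
p(J)\le b\cdot\rho H+c(F)\le\st_{d_H}(J+r).
\]
The equations in \eqref{eq:lzzz} now imply $\PR_H\ge p(W_H)$. Summing over
$H\in\mathcal H_\theta$ yields
$\sum_H\PR_H\ge\int_0^\infty(n_\tau(R)-1)\,d\tau\ge\opt_{\HYP}(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\varepsilon<1$. Put $\rho:=e^{6/\varepsilon}$ and
$\eta:=\varepsilon/16$, and take $t$ from Theorem~\ref{thm:spread}. Let $(f,z)$ be an
optimum solution of $\CFR_t$, and choose $\theta$ by Lemma~\ref{lem:length}. By
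\eqref{eq:band},
\[
\Bigl(1+\frac\varepsilon2\Bigr)\cdot c(f)\ \ge\ \sum_{H\in\mathcal H_\theta}D_H(f)
\ \ge\ \Bigl(1-\frac\varepsilon2\Bigr)\sum_{H\in\mathcal H_\theta}\PR_H .
\]
Lemmas~\ref{lem:stp} and~\ref{lem:hyp} give the second inequality of the theorem.
The first is Theorem~\ref{thm:sa}.
\end{proof}

\section{Final remarks}

We have shown that, up to a factor $1+\varepsilon$, everything that $\HYP$ and the
partition LP gain over $\BCR$ follows from constraints that involve a single vertex
or edge and boundedly many commodities. Our partition relaxation contains all
subadditive constraints of bounded support. Hence any better bound on its
integrality gap, valid for all large $L$, replaces $1.288$ in
Theorem~\ref{thm:main} at once.

The theorem has two limitations. First, it does not determine the integrality gap
of $\BCR$ itself, and it gives no new approximation ratio. Second, our level is very
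large: $L$ is exponential in $\frac1\varepsilon$, $\Delta$ is doubly exponential and
$t$ is triply exponential. It would be interesting to know whether a level
polynomial in $\frac1\varepsilon$ suffices, and how small the integrality gap of
$\CFR_2$ is.

\end{document}
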